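# Integer programming of bounded branch-width in matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunningham and Geelen showed in 2007 that a system $Ax=b$ with a non-negative matrix can be solved over the non-negative integers in time $(B+1)^{2k}$, up to a polynomial factor. Here $B=\|b\|_\infty$ and $k$ is the width of a branch decomposition of the column matroid of $A$. Fomin, Panolan, Ramanujan and Saurabh asked for the best possible factor in front of $k$. We show that, under the clique hypothesis, it is $\omega/2$, where $\omega$ is the exponent of matrix multiplication. For the upper bound we reduce the interfaces of the $k$-modules of Reimers and Stougie modulo $B+1$, which turns the merging of two modules into matrix multiplication over a group ring. This gives an unconditional, deterministic algorithm that counts all solutions in time $(B+1)^{(\omega/2+\varepsilon)k}$, up to a polynomial factor. The matching lower bound holds for every fixed $B\ge1$ and for every fixed even $k\ge2$.

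## 1 Introduction

It is an open problem in the theory of pseudo-polynomial algorithms to determine how the cost of integer programming grows with the branch-width of the constraint matrix, Fomin et al. [16]. The task is to decide whether $Ax=b$ has a non-negative integer solution, where $A$ is a non-negative integer matrix. Let $B=\|b\|_\infty$. Given a branch decomposition of width $k$, time $(B+1)^{2k}$ suffices, up to a polynomial factor, Cunningham and Geelen [14]. Under the strong exponential time hypothesis, time $(B+1)^{(1-\varepsilon)k}$ does not suffice, and this is tight if the decomposition is path-like [16]. For general decompositions the gap between the exponents $k$ and $2k$ has remained.

The interest of the parameter is that it allows any number of constraints. Programs with few rows are solvable in pseudo-polynomial time, Papadimitriou [23], and their algorithms have been sharpened by means of convolutions, Jansen and Rohwedder [17], Chen et al. [13]. Fomin et al. doubted that convolution or matrix multiplication would help for branch-width, because the merging step of [14], applied to arbitrary sets of vectors, contains 3SUM. Truly subquadratic algorithms for 3SUM have since appeared, Alman and Vassilevska Williams [3]. To reach our bound by that route, however, the exponent of 3SUM would have to drop to $\omega/2$.

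Our approach resembles the vertex enumeration algorithm of Reimers and Stougie [24]. They read a branch decomposition as a hierarchy of *$k$-modules*: sets of columns whose contribution to $Ax$ is a constant vector plus an element of a $k$-dimensional *interface*. Partial solutions that extend to a full solution are hard to recognize. They therefore pass to a relaxation that is easy to recognize, stays small, and is exact at the root. We use their notion of $k$-module and a different relaxation, in which the interface condition is only required modulo $B+1$. The tables obey the same bound $(B+1)^k$ as in [14], but they are now indexed by finite groups. The three groups that meet at a node of the decomposition have enough structure to avoid 3SUM.

The factor $\omega/2$ was first obtained for branch decompositions of graphs by Dorn [15], and was combined with fast transforms by Bodlaender et al. [6]. There the interfaces are sets of coordinates, so the matrix product is visible from the start. Our interfaces are arbitrary subgroups. The way we split them has a counterpart in the decomposition of tripartite stabilizer states, Bravyi et al. [8], Wong and Jiang [26].

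We obtain the exponent $(\omega/2+\varepsilon)k$. It is below $1.186k$ by Alman et al. [2], and at most $(9/8+\varepsilon)k$ by the recent preprint [21]. We also show that any factor smaller than $\omega/2$ would improve on the clique algorithm of Nešetřil and Poljak [20]. That no such improvement exists is the *clique hypothesis*, see Abboud et al. [1]. Under this hypothesis the gap is closed. We do not assume the exponential time hypothesis, of which a refutation has been announced [22].

Section 2 fixes notation and lists the standard subroutines we need. Section 3 attaches a finite group to every $k$-module and shows how to convolve over three such groups. Section 4 builds the algorithm from these parts and states the lower bound. Section 5 discusses what remains open. The appendices treat objective functions, prove the lower bound, and give an application to linear codes.

## 2 Preliminaries

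We study sets of the form
$$S=\{x\in\mathbb Z^{\mathcal N} : Ax=b,\ x\ge 0\},\tag{1}$$
where $A$ and $b$ have non-negative integer entries. The columns are named by a set $\mathcal N$ of size $n$ and the rows by a set $\mathcal R$ of size $m$. For $K\subseteq\mathcal N$, the restrictions to $K$ are written $A_K$ and $x_K$. We assume that $B:=\|b\|_\infty\ge1$ and that $A$ has no zero column, as such columns do not affect feasibility. Other formulations are discussed in Appendix A.

The connectivity function of the column matroid of $A$ is
$$\lambda(K):=\operatorname{rank}A_K+\operatorname{rank}A_{\mathcal N\setminus K}-\operatorname{rank}A .$$

**Definition 1 (branch decomposition and branch-width).** A *branch decomposition* is a rooted binary tree with leaf set $\mathcal N$. We identify each node with the set of leaves below it and write $\mathfrak B$ for the family of these sets. The *width* of the decomposition is $\max_{K\in\mathfrak B}\lambda(K)$. The *branch-width* of $A$ is the least width of a decomposition.

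Suppressing the root gives the usual cubic tree, of the same width. We normalize $\lambda$ as in [24]. The papers [14, 16] add $1$ to it, which does not affect the factor in front of $k$. A decomposition of width at most $k$, if there is one, can be found in time $2^{O(k^2)}$ times a polynomial, Korhonen and Oum [19]. We regard it as part of the input.

Running times count bit operations. The notation $O^*$ hides a polynomial in the binary length $\ell$ of the input, of degree independent of $k$ and $B$. Hidden constants may depend on $\varepsilon>0$.

For a finite abelian group $H$, the group ring $\mathbb Z[H]$ consists of the formal sums $\sum_{\theta\in H}a_\theta[\theta]$ with integer coefficients, multiplied by the rule $[\theta][\theta']=[\theta+\theta']$. We use three standard subroutines.

- **(T1)** Hermite and Smith normal forms can be computed in polynomial time, Kannan and Bachem [18]. Hence we can solve linear equations over $\mathbb Z$ and over $\mathbb Z_q:=\mathbb Z/q\mathbb Z$, and find generators of kernels. For subgroups of $\mathbb Z_q^{\mathcal R}$ given by generators, we can compute intersections and explicit decompositions into cyclic groups.

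- **(T2)** Two $s\times s$ matrices over a commutative $\mathbb Q$-algebra can be multiplied with $O(s^{\omega+\varepsilon})$ ring operations, and $\omega\ge2$ is the same over $\mathbb Q$ and $\mathbb C$, Bürgisser et al. [10, Chapter 15]. The algorithm is a recursion of depth $O(\log s)$ with a fixed finite set of rational constants. On integer data, bit lengths therefore stay polynomial in those of the data and in $\log s$.

- **(T3)** If $H$ is given as a product of cyclic groups, two elements of $\mathbb Z[H]$ with $\beta$-bit coefficients can be multiplied in time $|H|(\beta+\log|H|)^{O(1)}$. One applies the fast Fourier transform of arbitrary length, Bluestein [5], along each cyclic factor with $O(\beta+\log|H|)$ bits of precision, multiplies pointwise, transforms back and rounds.

## 3 $k$-Modules

We start with the notion of Reimers and Stougie, in the form it takes for the kernel of $A$.

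**Definition 2 ($k$-module [24]).** The *interface* of $K\subseteq\mathcal N$ is the real vector space $I(K):=\{A_Kz_K: z\in\ker A\}$. The set $K$ is a *$k$-module* if $\dim I(K)\le k$.

**Proposition 1 ([24]).** $\dim I(K)=\lambda(K)$.

*Proof.* A vector $z$ lies in $\ker A$ exactly when $A_Kz_K=-A_{\mathcal N\setminus K}z_{\mathcal N\setminus K}$. So $I(K)$ is the intersection of the column spaces of $A_K$ and $A_{\mathcal N\setminus K}$, which has dimension $\lambda(K)$. ∎

We now make the interface finite. By (T1) we can find $x^0\in\mathbb Z^{\mathcal N}$ with $Ax^0=b$, where negative entries are allowed. If there is no such vector, then $S$ is empty and we stop. Put $q:=B+1$.

**Definition 3 (interface group).** The *constant interface* of $K$ is $d(K):=A_Kx^0_K$. The *interface group* of $K$ is
$$G(K):=\{A_Kz_K \bmod q : z\in\mathbb Z^{\mathcal N},\ Az=0\}\subseteq\mathbb Z_q^{\mathcal R}.$$

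**Proposition 2.** If $K$ is a $k$-module, then $|G(K)|\le q^k$. Generators of $G(K)$ can be computed in polynomial time.

*Proof.* The vectors $A_Kz_K$ with $z\in\mathbb Z^{\mathcal N}\cap\ker A$ form a lattice inside $I(K)$. It has a basis of at most $k$ vectors, so its image modulo $q$ has at most $q^k$ elements. The images of a basis of $\mathbb Z^{\mathcal N}\cap\ker A$ generate $G(K)$, and (T1) provides such a basis. ∎

When two modules $K$ and $L$ are merged, three groups are involved: $G(K)$, $G(L)$ and $G(K\cup L)$. We therefore consider arbitrary subgroups $U,V,W$ of $\mathbb Z_q^{\mathcal R}$ and put
$$X:=U\cap W,\qquad Y:=U\cap V,\qquad Z:=V\cap W,\qquad H:=U\cap V\cap W .$$
Let $n_X,n_Y,n_Z$ be the indices of $H$ in $X,Y,Z$. The group $W':=W\cap(U+V)$ contains $X+Z$. Let $w_1,\dots,w_e$ represent the cosets of $X+Z$ in $W'$, and write $w_i=u_i+v_i$ with $u_i\in U$ and $v_i\in V$.

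**Lemma 1.** If $U$, $V$ and $W$ have at most $D$ elements each, then
$$e\,|H|\,\max\{n_Xn_Y,\ n_Yn_Z,\ n_Xn_Z\}\le D .$$

*Proof.* Any two of $X,Y,Z$ intersect in $H$. Hence $|X+Z|=n_Xn_Z|H|$, and likewise for the other two pairs. In particular $e|H|n_Xn_Z=|W'|\le D$.

We claim that the cosets $u_i+X+Y$ in $U$ are distinct. Suppose that $u_i-u_j=x+y$ with $x\in X$ and $y\in Y$. Then
$$w_i-w_j-x=y+v_i-v_j .$$
The left side lies in $W$ and the right side in $V$, so both lie in $Z$. Thus $w_i-w_j\in X+Z$, and $i=j$. This gives $e|H|n_Xn_Y\le|U|\le D$. Exchanging $U$ and $V$ gives the third inequality. ∎

For functions $f:U\to\mathbb Z$ and $g:V\to\mathbb Z$, define
$$(f*g)(w):=\sum_{u\in U,\ v\in V,\ u+v=w}f(u)\,g(v).$$
This function can have $D^2$ non-zero values. The next theorem computes its restriction to $W$ in much less time.

**Theorem 1.** Let $U,V,W\subseteq\mathbb Z_q^{\mathcal R}$ be subgroups of order at most $D$, given by generators. Let $f$ and $g$ be given as tables of $\beta$-bit integers. Then the values $(f*g)(w)$ for all $w\in W$ can be computed in time $D^{\omega/2+\varepsilon}$ times a polynomial in $\beta$, $m$, $\log q$ and the number of generators.

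*Proof.* We omit polynomial factors. Using (T1), we list and sort the groups $U,V,W,X,Y,Z,H,W'$ and $X+Z$, and we decompose $H$ into cyclic groups. Coset representatives are found by scanning a list and marking the coset of each unmarked element. This gives the $w_i$, as well as sets $X',Y',Z'$ of representatives for the cosets of $H$ in $X,Y,Z$. The $u_i$ and $v_i$ come from (T1). All of this takes time $O(D)$.

The function $f*g$ vanishes on $W\setminus W'$. Every element of $W'$ has the form $w_i+x+z+\eta$ with $x\in X'$, $z\in Z'$ and $\eta\in H$. One way to write it as $u+v$ with $u\in U$ and $v\in V$ is
$$(u_i+x)+(v_i+z+\eta).$$
All other ways arise by subtracting an element of $Y=U\cap V$ from the first summand and adding it to the second. Each element of $Y$ is uniquely of the form $y-\theta$ with $y\in Y'$ and $\theta\in H$. Therefore
$$(f*g)(w_i+x+z+\eta)=\sum_{y\in Y'}\sum_{\theta\in H}f(u_i+x-y+\theta)\;g(v_i+y+z+\eta-\theta).\tag{2}$$

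Define an $X'\times Y'$ matrix $\Phi_i$ and a $Y'\times Z'$ matrix $\Psi_i$ over $\mathbb Z[H]$ by
$$\Phi_i(x,y):=\sum_{\theta\in H}f(u_i+x-y+\theta)\,[\theta],\qquad \Psi_i(y,z):=\sum_{\theta\in H}g(v_i+y+z+\theta)\,[\theta].$$
The right side of (2) is the coefficient of $[\eta]$ in the entry $(x,z)$ of $\Phi_i\Psi_i$. So it suffices to compute these $e$ products. By Lemma 1, the matrices and their products have at most $3D$ integer coefficients in total.

Let $s:=\min\{n_X,n_Y,n_Z\}$. We cut the matrices into $s\times s$ blocks, padding with zeros. By (T2), one product takes $O(n_Xn_Yn_Z\,s^{\omega+\varepsilon-3})$ ring operations. By (T3), each operation takes time $O(|H|)$. The number $n_Xn_Yn_Z/s$ is the maximum in Lemma 1, and so the total time is of order
$$e\,|H|\,\frac{n_Xn_Yn_Z}{s}\,s^{\omega+\varepsilon-2}\ \le\ D\,s^{\omega+\varepsilon-2}.\tag{3}$$
Lemma 1 also gives $s^2\le D$. Hence (3) is at most $D^{(\omega+\varepsilon)/2}$. ∎

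The arithmetic cost of this operation cannot have a smaller exponent.

**Observation 1.** Let $x,y,z$ range over $\mathbb Z_q^h$, and take $U=\{(x,-y,0)\}$, $V=\{(0,y,z)\}$ and $W=\{(x,0,z)\}$. These groups have order $D=q^{2h}$, and
$$(f*g)(x,0,z)=\sum_y f(x,-y,0)\,g(0,y,z)$$
is the product of two arbitrary $\sqrt D\times\sqrt D$ matrices.

## 4 Integer Programming

We now count the elements of $S$ by merging modules from the leaves to the root. Fix a branch decomposition $\mathfrak B$ of width at most $k$, where $k\ge1$. By Proposition 1, all its members are $k$-modules.

The vectors that matter at a module $K$ are the $A_Kx_K$ with $x\in S$. Recognizing them is as hard as the problem itself, as the case $K=\mathcal N$ shows. We use the following relaxation, which plays the part of the injective faces in [24].

**Definition 4 ($K$-state).** For $u\in\mathbb Z^{\mathcal R}$ let $\rho_K(u):=(u-d(K))\bmod q$. We call $u$ a *$K$-state* if $0\le u\le b$ and $\rho_K(u)\in G(K)$.

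**Proposition 3.** Let $K\in\mathfrak B$.

1. If $x\in S$, then $A_Kx_K$ is a $K$-state.
2. The map $\rho_K$ is injective on $K$-states. There are at most $q^k$ of them, and they can be listed in time $O^*(q^k)$.
3. The only $\mathcal N$-state is $b$.

*Proof.* For (1), non-negativity of $A$ and $x$ gives $0\le A_Kx_K\le b$. Moreover $A_Kx_K-d(K)=A_K(x-x^0)_K$, and $x-x^0$ is an integer vector in $\ker A$.

For (2), each $g\in G(K)$ has exactly one preimage $u$ under $\rho_K$ in $\{0,\dots,q-1\}^{\mathcal R}$. We list $G(K)$, compute these preimages and keep those with $u\le b$. Proposition 2 gives the bound.

For (3), note that $G(\mathcal N)=\{0\}$ and $d(\mathcal N)=b$. ∎

**Definition 5 (admissible vector).** Let $K\in\mathfrak B$. A non-negative vector $y\in\mathbb Z^K$ is *admissible* if $A_Ly_L$ is an $L$-state for every $L\in\mathfrak B$ with $L\subseteq K$. For a $K$-state $u$, let $t_K(u)$ be the number of admissible $y$ with $A_Ky=u$.

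An admissible vector need not extend to a solution. At the root, however, the relaxation is exact.

**Theorem 2.** We have $t_{\mathcal N}(b)=|S|$. If $J\in\mathfrak B$ has children $K$ and $L$, then every $J$-state $w$ satisfies
$$t_J(w)=\sum_{u+v=w}t_K(u)\,t_L(v),\tag{4}$$
where $u$ ranges over $K$-states and $v$ over $L$-states.

*Proof.* Every vector counted by $t_{\mathcal N}(b)$ lies in $S$. Conversely, every $x\in S$ is admissible by Proposition 3.

Each member of $\mathfrak B$ properly contained in $J$ is contained in $K$ or in $L$. So a vector $y$ with $A_Jy=w$ is admissible exactly when $y_K$ and $y_L$ are. Grouping these vectors by $u=A_Ky_K$ and $v=A_Ly_L$ gives (4). ∎

Theorem 1 sums over $u+v\equiv w\pmod q$, whereas (4) requires equality. We tell the two apart by keeping track of coordinate sums, as in fast subset convolution, Björklund et al. [4], van Rooij [25]. A rounded sum is enough, which avoids an extra factor polynomial in $B$. Define the *level* of a state $u$ as
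$$\varphi(u):=\lfloor 2\|u\|_1/q\rfloor\in\{0,\dots,2m-1\}.$$

**Lemma 2.** Let $u,v,w\in\{0,\dots,q-1\}^{\mathcal R}$ satisfy $u+v\equiv w\pmod q$. Then $u+v=w$ if and only if $\varphi(u)+\varphi(v)\le\varphi(w)$.

*Proof.* If $u+v=w$, then $\|u\|_1+\|v\|_1=\|w\|_1$, and the inequality holds because the floor function is superadditive.

Suppose that $u+v\ne w$. Every entry of $u+v-w$ is $0$ or $q$, so $\|u\|_1+\|v\|_1\ge\|w\|_1+q$. Hence
$$\varphi(u)+\varphi(v)>\frac{2(\|u\|_1+\|v\|_1)}{q}-2\ge\frac{2\|w\|_1}{q}\ge\varphi(w).\qquad∎$$

**Algorithm 1.** Computation of the table $t_J$ for $J\in\mathfrak B$.

```
function t_J = countStates(J)
if J = {j} then
    for each J-state w:
        t_J(w) := 1 if w = y·A_j for an integer y ≥ 0, and 0 otherwise
else
    let K, L be the children of J
    t_K := countStates(K);   t_L := countStates(L)
    for i = 0, …, 2m−1:      f_i := 0 on G(K);   g_i := 0 on G(L)
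    for each K-state u:      f_{φ(u)}(ρ_K(u)) := t_K(u)
    for each L-state v:      g_{φ(v)}(ρ_L(v)) := t_L(v)
    for all i, i':           compute f_i * g_{i'} on G(J) by Theorem 1
    for each J-state w:
        t_J(w) := sum of (f_i * g_{i'})(ρ_J(w)) over i + i' ≤ φ(w)
```

**Theorem 3.** Algorithm 1 computes $t_J$ for every $J\in\mathfrak B$.

*Proof.* If $J=\{j\}$, there is at most one $y$ with $yA_j=w$, because $A_j\ne0$. So the table is correct.

Let $J$ have children $K$ and $L$, whose tables are correct by induction. Since $d(J)=d(K)+d(L)$, the equation $\rho_K(u)+\rho_L(v)=\rho_J(w)$ is equivalent to $u+v\equiv w\pmod q$. The maps $\rho_K$ and $\rho_L$ are injective on states. Thus $(f_i*g_{i'})(\rho_J(w))$ is the sum of $t_K(u)t_L(v)$ over the states $u,v$ of levels $i,i'$ with $u+v\equiv w\pmod q$. By Lemma 2, summing over $i+i'\le\varphi(w)$ selects exactly the pairs with $u+v=w$. The result is (4). ∎

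It remains to add up the costs.

**Theorem 4.** Let $\varepsilon>0$. Given a branch decomposition of width at most $k$, where $k\ge1$, we can compute $|S|$, and find an element of $S$ if there is one, deterministically in time
$$O^*\big((B+1)^{(\omega/2+\varepsilon)k}\big).$$

*Proof.* By Theorems 2 and 3, Algorithm 1 yields $|S|=t_{\mathcal N}(b)$. Since $A$ has no zero column, the entries of an admissible vector are at most $B$. So all table entries are at most $q^n$ and have $O(n\log q)$ bits.

The tree has $2n-1$ nodes. Listing the states of a node takes time $O^*(q^k)$. Each inner node makes $4m^2$ calls to Theorem 1, and by Proposition 2 we may take $D=q^k$ in each call. This gives the stated time.

To find a solution we descend from the root, starting with $w=b$. Suppose that $t_J(w)>0$ and that $J$ has children $K$ and $L$. By (4) there is a $K$-state $u$ such that $w-u$ is an $L$-state and $t_K(u)t_L(w-u)>0$. We find it by a scan in time $O^*(q^k)$ and continue in both children. The leaves then give the coordinates of a solution. ∎

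Observation 1 shows that the convolution step cannot be improved. The next theorem, proved in Appendix B, applies to every algorithm for deciding whether $S$ is empty.

Cliques of size $3t$ in a graph with $p$ vertices can be detected in time $O(p^{\omega t+\varepsilon})$ [20]. The *clique hypothesis* states that time $O(p^{\omega t-\delta})$ is impossible for all fixed $t\ge1$ and $\delta>0$.

**Theorem 5.** Let $\gamma>0$ and $C\ge1$. Suppose that feasibility of (1), given a decomposition of width at most $k$, can be decided in time $O((B+1)^{\gamma k}\ell^{C})$ in one of the following two settings:

1. for one fixed even $k\ge2$ and all $B$;
2. for one fixed $B\ge1$ and all $k$.

Then for infinitely many $t$, cliques of size $3t$ can be detected in time $O(p^{2\gamma t+3C})$.

**Corollary 1.** Under the clique hypothesis, the infimum of the attainable $\gamma$ equals $\omega/2$ in each of these settings.

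*Proof.* Every $\gamma>\omega/2$ is attained by Theorem 4. If $\gamma<\omega/2$, then $2\gamma t+3C<\omega t$ for all large $t$, and Theorem 5 applies. ∎

## 5 Conclusion

We have lowered the exponent of Cunningham and Geelen from $2k$ to $(\omega/2+\varepsilon)k$, and shown that a smaller factor would give a faster clique algorithm. The algorithm reads the interfaces of the $k$-modules modulo $B+1$. Path-like decompositions allow the factor $1$ [16]. So if the clique hypothesis holds and $\omega>2$, branching in the decomposition has a real cost. Our optimality statement for arbitrary algorithms is conditional, while the algorithm and the reduction are not.

For fixed odd $k$ the exponent of $B$ is determined only up to an additive $1$. The algorithm uses nothing about $q$ except $q>B$, so we may take a prime $q\le2B$. Then $s$ in (3) is a power of $q$, and hence $s\le q^{(k-1)/2}$. This gives the exponent $\omega(k-1)/2+1+\varepsilon$. Theorem 5, applied to $k-1$, gives the conditional lower bound $\omega(k-1)/2$.

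A linear objective with small coefficients does not change the factor $\omega/2$. For coefficients written in binary, Appendix A gives the factor $(\mu+1)/2$, where $\mu$ is an exponent for the $(\max,+)$-product of matrices. We do not know the optimal factor in that case.

Theorem 1 is not tied to integer programming. In Appendix C one merging step computes the weight distribution of any binary linear code of length $n$ in time $O^*(2^{(\omega/6+\varepsilon)n})$. It would be interesting to know which other dynamic programs with linear interfaces can be treated in this way.

## A Formulation of the program

Matrices with negative entries can be handled if the variables have bounds $0\le x\le\hat x$. We add variables $\bar x_j\ge0$ and rows $x_j+\bar x_j=\hat x_j$. The kernel becomes $\{(z,-z):z\in\ker A\}$. So a set $K$ together with its barred copies has interface $I(K)\times\{0\}$. Making $x_j$ and $\bar x_j$ siblings therefore keeps the width at most $k$.

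Next we replace each term $-ax_j$ with $a>0$ by $a\bar x_j-a\hat x_j$. These are row operations and do not change $\lambda$. The matrix is now non-negative. Each right-hand side lies between $0$ and $\max_i\sum_j|A_{ij}|\hat x_j$, or else the system is infeasible. Theorem 4 applies with this maximum in place of $B$.

Now let $c\in\mathbb Z^{\mathcal N}$ be a non-zero objective for (1), and put $M:=B\|c\|_\infty$.

**Proposition 4.** The number of $x\in S$ with $cx=a$ can be computed for all $a$ in time $O^*\big((B+1)^{(\omega/2+\varepsilon)k}M^{O(1)}\big)$.

*Proof.* Let $\Omega:=q^n+1>|S|$. At a leaf $j$, we give the state $yA_j$ the value $\Omega^{c_jy+M}$ in place of $1$. By distributivity, Algorithm 1 returns $\sum_{x\in S}\Omega^{cx+nM}$. The digits of this number in base $\Omega$ are the required counts. All table entries have $O(n^2M\log q)$ bits, so Theorem 1 gives the running time. ∎

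For large coefficients we combine Lemma 1 with the reduction from $(\max,+)$-convolution to $(\max,+)$-products of Bremner et al. [9].

**Theorem 6.** Let $2\le\mu\le3$. Suppose that the $(\max,+)$-product of two $s\times s$ matrices, whose entries are $\beta$-bit integers or $-\infty$, can be computed in time $s^\mu(\beta+\log s)^{O(1)}$. Then $\max\{cx:x\in S\}$ can be computed in time $O^*\big((B+1)^{(\mu+1)k/2}\big)$.

*Proof.* We run Algorithm 1 with maximum in place of addition, addition in place of multiplication, and $-\infty$ in place of $0$. The state $yA_j$ of a leaf gets the value $c_jy$. The proofs of Theorems 2 and 3 only regroup terms, so they remain valid. We need a replacement for Theorem 1, and we keep its notation.

There are sets $H_1,H_2\subseteq H$ of size at most $2\sqrt{|H|}$ with $H_1+H_2=H$. This is clear if $|H|=1$. Otherwise write $H=\mathbb Z_{q_1}\times\dots\times\mathbb Z_{q_r}$. Choose $j$ such that $P:=q_1\cdots q_{j-1}\le\sqrt{|H|}<Pq_j$, and put $a:=\lceil\sqrt{|H|}/P\rceil\le q_j$. Let $H_1$ be the product of the first $j-1$ factors with $\{0,\dots,a-1\}$. Let $H_2$ be the product of the multiples of $a$ in $\{0,\dots,q_j-1\}$ with the last $r-j$ factors. Then $|H_1|=Pa$ and $|H_2|\le2|H|/(Pa)$, as required.

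Every element of $W'$ can now be written as $w_i+x+z$ with $x\in X'+H_1$ and $z\in Z'+H_2$. As in (2), the value to be computed there is
$$\max_{y\in Y}\ \big(f(u_i+x-y)+g(v_i+y+z)\big).$$
For each $i$ this is a $(\max,+)$-product with dimensions at most $2n_X\sqrt{|H|}$, $n_Y|H|$ and $2n_Z\sqrt{|H|}$. We cut it into blocks of side $\lceil s\sqrt{|H|}\rceil$. By Lemma 1, the total time is, up to polynomial factors,
$$e\,\frac{n_Xn_Yn_Z\sqrt{|H|}}{s^3}\,\big(s\sqrt{|H|}\big)^{\mu}\ \le\ D\,s^{\mu-2}|H|^{(\mu-1)/2}\ \le\ D\,\big(s^2|H|\big)^{(\mu-1)/2}\ \le\ D^{(\mu+1)/2}.$$
Taking $D=q^k$ completes the proof. ∎

Any $\mu<3$ thus improves the exponent $2k$ for optimization as well. For recent truly subcubic algorithms, see Alman and Vassilevska Williams [3] and Chan et al. [12].

## B A smaller exponent gives faster clique detection

We prove Theorem 5 by a reduction from the following problem, where $t$ is fixed.

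**$3t$-Clique**
*Instance:* A loopless graph on $\{0,\dots,p-1\}$, given by its non-empty set $E$ of ordered pairs of adjacent vertices.
*Question:* Are there $3t$ pairwise adjacent vertices?

Both parts of the theorem use the same frame. The $3t$ *positions* of the clique are split into three classes $T_1,T_2,T_3$ of size $t$, with indices read modulo $3$. The vertices at the positions of $T_i$ are stored in a set $R_i$ of $h$ variables, called *registers*.

For every pair of positions there is a *test* $Q$, which checks that the two vertices are adjacent. A test is a set of further variables, together with rows of its own. Different tests are disjoint, and every row belongs to a test. A test is on *side* $i$ if both its positions are in $T_i$, or if one is in $T_i$ and the other in $T_{i+1}$. The rows of a test $Q$ on side $i$ involve only variables from $Q\cup R_i\cup R_{i+1}$.

**Lemma 3.** Suppose that every test can be built from its single variables by disjoint unions of two sets, such that all sets formed are $2h$-modules. Then the whole system has a branch decomposition of width at most $2h$.

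*Proof.* Let $K$ be a union of some registers from $R_i$ and some tests on side $i$. Let $z\in\ker A$ vanish on $R_i\cup R_{i+1}$. We claim that $A_Kz_K=0$.

In a row of a test contained in $K$, all variables outside $K$ lie in $R_i\cup R_{i+1}$. So this entry of $A_Kz_K$ equals the entry of $Az$, which is $0$. In any other row, all variables inside $K$ lie in $R_i$, and the entry is again $0$.

Thus on $\ker A$ the linear map $z\mapsto A_Kz_K$ is determined by $2h$ coordinates, and $K$ is a $2h$-module. We may therefore join the registers of $R_i$ and the tests on side $i$ one at a time, obtaining a set $\mathcal N_i$. Finally we form $\mathcal N_1\cup\mathcal N_2$ and then $\mathcal N$. We have $\lambda(\mathcal N_1\cup\mathcal N_2)=\lambda(\mathcal N_3)\le2h$. ∎

A row *crosses* $K$ if it involves variables both inside and outside $K$. For $z\in\ker A$, the vector $A_Kz_K$ vanishes in all other rows. This gives a simple criterion.

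**Observation 2.** A set crossed by at most $k$ rows is a $k$-module. A single variable is always a $1$-module.

We first fix the width.

**Lemma 4.** Let $h\ge1$, $s\ge2$ and $t=hs$ be fixed. In time $O(p^3)$ we can construct a system (1) with $B=p^s-1$, together with a decomposition of width at most $2h$, which is feasible if and only if the graph has a clique of size $3t$.

*Proof.* Each register $r$ serves $s$ positions. Their vertices are the digits number $0,\dots,s-1$ of $B-r$ in base $p$. Consider a pair of positions stored as digit $\alpha$ of register $r$ and digit $\alpha'$ of register $r'$, where possibly $r=r'$. Its test has the rows
$$r+y_1+p^{\alpha}y_2+p^{\alpha+1}y_3=B,\tag{5}$$
$$y_1+\bar y_1=p^\alpha-1,\tag{6}$$
$$y_2+\bar y_2=p-1,\tag{7}$$
and rows (5′)–(7′) of the same form with $r'$, $\alpha'$ and primed variables. It also has a variable $\xi_{aa'}$ for each $(a,a')\in E$, and the rows
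$$y_2+p\,y_2'+\sum_{(a,a')\in E}(p^2-1-a-pa')\,\xi_{aa'}=p^2-1,\tag{8}$$
$$\sum_{(a,a')\in E}\xi_{aa'}=1.\tag{9}$$
All coefficients are non-negative. Since $s\ge2$, the largest right-hand side is $B$.

Row (5) forces $r\le B$. For each $r\in\{0,\dots,B\}$, rows (5)–(7) have exactly one non-negative integer solution, and in it $y_2$ is digit $\alpha$ of $B-r$. Rows (8) and (9) are then solvable exactly when $y_2+py_2'=a+pa'$ for some $(a,a')\in E$, that is, when $(y_2,y_2')\in E$. So the system is feasible exactly when the positions can be filled with pairwise adjacent vertices. These vertices are distinct because the graph has no loops.

We build a test by forming the following sets in order.

| Set | Rows that can cross it |
|---|---|
| $\{y_1,\bar y_1\}$, then $\{y_1,\bar y_1,y_3\}$ | (5) |
| $\{y_2,\bar y_2\}$ | (5), (8) |
| $Q_1:=\{y_1,\bar y_1,y_3,y_2,\bar y_2\}$ | (5), (8) |
| the primed versions of these sets, ending with $Q_1'$ | (5′), (8) |
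| the $\xi_{aa'}$ joined one at a time, ending with their set $Q_2$ | (8), (9) |
| $Q_1\cup Q_2$ | (5), (8) |
| $Q=(Q_1\cup Q_2)\cup Q_1'$ | (5), (5′) |

By Observation 2 all these sets are $2$-modules, so Lemma 3 applies. The system has $O(1)$ rows and $O(p^2)$ columns, and its entries have $O(\log p)$ bits. ∎

Next we fix the largest right-hand side.

**Lemma 5.** Let $B\ge1$ and $t\ge2$ be fixed, and put $\nu:=\lceil\log_{B+1}p\rceil$. In time $O(p^3)$ we can construct a system (1) with $\|b\|_\infty=B$, together with a decomposition of width at most $2t\nu$, which is feasible if and only if the graph has a clique of size $3t$.

*Proof.* Write $a_1,\dots,a_\nu$ for the digits of a vertex $a$ in base $B+1$. Each position $\sigma$ gets registers $r_{\sigma,1},\dots,r_{\sigma,\nu}$, so that $h=t\nu$. The test for positions $\sigma$ and $\tau$ has variables $\xi_{aa'}$ for $(a,a')\in E$. Its rows are (9) and, for $j=1,\dots,\nu$,
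$$r_{\sigma,j}+\sum_{(a,a')\in E}a_j\,\xi_{aa'}=B,\qquad r_{\tau,j}+\sum_{(a,a')\in E}a'_j\,\xi_{aa'}=B .$$
These rows are solvable exactly when the numbers $B-r_{\sigma,j}$ and $B-r_{\tau,j}$ are the digits of two adjacent vertices. So feasibility is again equivalent to the existence of a clique.

The variables of a test occur in only $2\nu+1\le2h$ rows. By Observation 2, every subset of a test is a $2h$-module, and Lemma 3 applies. The system has $O(\log p)$ rows and $O(p^2)$ columns, and its entries are at most $B$. ∎

*Proof of Theorem 5.* In both constructions $\ell=O(p^3)$.

In the first setting we apply Lemma 4 with $h=k/2$ and any $s\ge2$. Then $(B+1)^{\gamma k}=p^{2\gamma hs}=p^{2\gamma t}$.

In the second setting we apply Lemma 5 with any $t\ge2$, and put $k=2t\nu$. Since $(B+1)^\nu\le(B+1)p$, we get $(B+1)^{\gamma k}=O(p^{2\gamma t})$.

In either case the assumed algorithm decides $3t$-Clique in time $O(p^{2\gamma t+3C})$. ∎

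## C Weight distributions of linear codes

Let $\mathbb F$ be a fixed finite field. The weight distribution of a linear code of length $n$ over $\mathbb F$ can be found by running through the code or its dual, or by a fast transform, Bouyukliev et al. [7]. At rate $1/2$ these methods take time $|\mathbb F|^{n/2}$, and we know of no better worst-case bound in the literature.

Any three sets of at most $\lceil n/3\rceil$ coordinates have interfaces of dimension at most $\lceil n/3\rceil$, so Theorem 1 applies. The matrices that arise resemble the sections of a tail-biting trellis with three sections, Calderbank et al. [11].

**Theorem 7.** Given $A\in\mathbb F^{m\times n}$ and $b\in\mathbb F^m$, the number of solutions of $Ax=b$ of each Hamming weight can be computed in time $O^*(|\mathbb F|^{(\omega/6+\varepsilon)n})$.

*Proof.* By Gaussian elimination we find a solution $x^0$, or conclude that there is none. Split the columns into sets $K_1,K_2,K_3$ of size at most $\lceil n/3\rceil$, and let $U_i$ be the column space of $A_{K_i}$. The additive group of $\mathbb F^m$ is a power of $\mathbb Z_q$, where $q$ is now the characteristic of $\mathbb F$. The $U_i$ are subgroups of order at most $D:=|\mathbb F|^{\lceil n/3\rceil}$.

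For $u\in U_i$, let $f_{i,j}(u)$ be the number of $y\in\mathbb F^{K_i}$ of weight $j$ with $A_{K_i}(y-x^0_{K_i})=u$. Enumeration gives all these tables in time $O^*(D)$. A vector solves $Ax=b$ exactly when the three vectors $u$ belonging to its parts sum to zero. So the number of solutions of weight $j$ is
$$\sum_{j_1+j_2+j_3=j}\ \sum_{w\in U_3}(f_{1,j_1}*f_{2,j_2})(w)\,f_{3,j_3}(-w).$$
This requires $O(n^2)$ calls to Theorem 1, each taking time $O^*(D^{\omega/2+\varepsilon})$. ∎

For binary codes the running time is $O^*(2^{0.396n})$ by [2], and $O^*(2^{(3/8+\varepsilon)n})$ by [21].
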